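\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\newcommand{\bp}{\mathbf p}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\ttau}{\widetilde\tau}
\newcommand{\Pen}{\mathrm{Pen}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Coef}{Coef}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

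\begin{document}

\title[Open Hurwitz numbers and the multicomponent KP hierarchy]{Open Hurwitz numbers, the multicomponent KP hierarchy, and the Kontsevich--Penner model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Tessler, and Troshkin showed that open Hurwitz numbers form a tau-sequence of the mKP hierarchy. We consider coverings of $\CP^1$ with boundary on $k$ nested circles, with arbitrary ramification over $0$ and $\infty$, and with descendant variables that record the degrees of all boundary components. We prove that the partition function is a tau-function of the $(k+2)$-component KP hierarchy, in which the boundary weights are discrete times. Conversely, we find all boundary weights for which the mKP property holds, and all configurations of circles on a closed surface for which the KP property holds. Finally, we show that a linear change of variables turns the open Hurwitz tau-sequence into a deformation of the Kontsevich--Penner tau-sequence.
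\end{abstract}

\maketitle

\section{Introduction}

Two basic enumerative problems for closed Riemann surfaces are governed by the KP hierarchy. One is the intersection theory of psi-classes on the moduli spaces of curves \cite{Wit91,Kon92}. The other is the count of ramified coverings of $\CP^1$, where integrability was found by Okounkov \cite{Oko00} and holds for a large class of weighted counts \cite{OS01,GH15}. The second problem contains the first: by \cite{KL07,Kaz09}, a linear change of variables transforms the Hurwitz tau-function into a deformation of the Kontsevich--Witten tau-function.

\medskip

For surfaces with boundary, intersection numbers were introduced in \cite{PST24}. By \cite{BT17,Ale15b}, their partition function, extended by boundary descendants, is the member $\tau^\Pen_1$ of the Kontsevich--Penner family $\tau^\Pen_N$. This family is a tau-sequence of the modified KP (mKP) hierarchy \cite{Ale15a}. According to a conjecture of \cite{ABT17}, the parameter $N$ counts boundary components (see \cite{Wan25} for a proof for a modified matrix model).

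\medskip

A Hurwitz counterpart was proposed by Buryak, Tessler, and Troshkin \cite{BTT25}. They count simple coverings $(C,\pa C)\to(\CP^1,S^1)$, with the weight $\pm N$ for each boundary component. Their main theorem states that the rescaled partition functions $\ttau_N$, $N\in\Z$, form an mKP tau-sequence. To our knowledge, this is the strongest result available on these numbers. It involves no flows attached to the boundary, and it relates $\ttau_N$ to $\tau_N^\Pen$ only by analogy. A similar question about a full open/closed hierarchy was raised, in Gromov--Witten theory, in \cite{Tro26}.

\medskip

In this paper we construct the boundary flows and replace the analogy by a theorem. Section~\ref{s:closed} fixes the notation for closed coverings. In Section~\ref{s:open}, we define open Hurwitz numbers for $k$ nested circles with arbitrary boundary weights. Theorem~\ref{t:main} states that they give a tau-function of the $(k+2)$-component KP hierarchy, with one component for each circle and one for each of $0,\infty$. The theorem of \cite{BTT25} is the part of the case $k=1$ in which two of the three sets of times are frozen. Other parts give new equations for the original numbers (Corollary~\ref{c:one}). Theorem~\ref{t:converse} shows that the weights of \cite{BTT25} are essentially forced, and that neither the genus zero assumption nor the nesting of the circles can be dropped. In Section~\ref{s:penner}, we prove an open analog of the results of \cite{KL07,Kaz09}. After Kazarian's change of variables, each stable term of the topological expansion of $\log\ttau_N$ is a polynomial, whose top degree part is the corresponding term of $\log\tau_N^\Pen$ (Theorem~\ref{t:penner}). We do not have a geometric interpretation of the lower degree parts. Appendix~\ref{s:kp} lists the facts on the hierarchies that we use.

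\medskip

The methods have the following sources. Commuting a Casimir operator through a product of operators is the classical way to prove bilinear identities \cite{MJD00}. The principle that fermions on a punctured sphere lead to a multicomponent hierarchy is known from the topological vertex \cite{ADKMV06,WYZ24}. For a constant weight, our boundary operator is the vertex operator that appears in \cite{CO12}. In the closed case, Gaussian integrals like those of Section~\ref{s:penner} were used in \cite{Ale20}.

\section{Closed Hurwitz numbers}\label{s:closed}

Let $\Lambda:=\C[p_1,p_2,\ldots]$, $\deg p_d=d$, with the Schur basis $s_\lambda$. For a function $G$ on $\Z$, put
$$
D_Gs_\lambda:=\prod_{(i,j)\in\lambda}G(j-i)\cdot s_\lambda.
$$
We encode a covering $f$ of a disk by $p_\lambda/\sharp\Aut(f)$, where $\lambda$ is the cycle type of the monodromy along the boundary of the disk. Enlarging the disk past a branch point multiplies the monodromy by a central element of $\C[S_d]$. By the formulas of Frobenius and Jucys (see \cite{GH15}), the sum of transpositions acts as the cut-and-join operator $\cA$, where $\cA s_\lambda=\sum_{(i,j)\in\lambda}(j-i)s_\lambda$. The element $\sum_\sigma\gamma^{d-\sharp\{\text{cycles of }\sigma\}}\sigma$ acts as $D_G$ with $G(j)=1+\gamma j$. In particular, the partition function of closed simple Hurwitz numbers is
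$$
\tau^c(\bp,\beta,q)=e^{H^c}=e^{\beta\cA}e^{qp_1}.
$$

For $F\in\Lambda$, let $F(X)$ be its value at $p_d=\sum_{i=1}^nX_i^d$, and let $\Delta_n(X):=\det(X_i^{1/2-j})_{i,j=1}^n$. If $l(\lambda)\le n$, then $\Delta_n(X)s_\lambda(X)=\det(X_i^{\lambda_j-j+1/2})$, and otherwise $s_\lambda(X)=0$. Therefore
\begin{equation}\label{e:miwa}
\Delta_n(X)\cdot(e^{\beta\cA}F)(X)\doteq e^{\frac\beta2\sum_i(X_i\pa_{X_i})^2}\big(\Delta_n(X)F(X)\big).
\end{equation}
Here and below, $\doteq$ means equality up to a nonzero factor independent of $X_1,\ldots,X_n$.

\section{Open Hurwitz numbers with boundary descendants}\label{s:open}

\subsection{Definition}

The circles $S_a:=\{|z|=a\}$, $1\le a\le k$, cut $\CP^1$ into regions $U_1\ni0,U_2,\ldots,U_{k+1}\ni\infty$. Fix finite sets $\Gamma_a\subset U_a\setminus\{0,\infty\}$ and functions $w_1,\ldots,w_k$ on $\Z\setminus\{0\}$.

\begin{definition}\label{d:open}
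Choose $m_a\ge0$ further points in each $U_a$.
\begin{enumerate}
\item Let $C$ be a compact Riemann surface, possibly disconnected and possibly with boundary. An \emph{open ramified covering} is a holomorphic map $f\colon(C,\pa C)\to(\CP^1,S_1\cup\dots\cup S_k)$, nonconstant on each component, with the following property. The chosen points are simple critical values, and all other critical values lie in $\{0,\infty\}\cup\bigcup_a\Gamma_a$.

\item Suppose that a component $\delta$ of $\pa C$ covers $S_{a(\delta)}$ with degree $d$. Its \emph{signed degree} $d_\delta$ is $d$ if a collar of $\delta$ maps to $U_{a(\delta)+1}$, and is $-d$ if a collar maps to $U_{a(\delta)}$.

\item Let $d_a$ be the degree of $f$ over $U_a$, and let $\lambda,\mu$ be the profiles over $\infty,0$. The \emph{open partition function} $\tau^o$ is the sum, over all $m_a$ and all isomorphism classes of coverings, of
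$$
\frac{p_\lambda\bar p_\mu}{\sharp\Aut(f)}\prod_{a=1}^{k+1}\bigg(q_a^{d_a}\frac{\beta_a^{m_a}}{m_a!}\prod_{x\in\Gamma_a}\gamma_x^{d_a-\sharp f^{-1}(x)}\bigg)\prod_\delta\sgn(d_\delta)\,w_{a(\delta)}(d_\delta).
$$
\end{enumerate}
\end{definition}

For $k=1$, $\Gamma_1=\Gamma_2=\emptyset$, $\bar\bp=(1,0,0,\ldots)$, and $w_1=w$, we write $\tau^o_w$. For a constant function $w=N$, this is the series $\tau_N^o$ of \cite{BTT25}. We put $\ttau_N:=\tau^o_N|_{q_2\mapsto e^{N\beta_2}q_2}$ for all $N\in\C$.

\begin{remark}
Our signs are those of Figure~1 and Lemma~3.3 in \cite{BTT25}. The wording of the definition there interchanges positive and negative components, which would replace $N$ by $-N$.
\end{remark}

\subsection{Open partition function as a multicomponent tau-function}

We use the notation of Appendix~\ref{s:kp}. Fix arbitrary functions $\nu_a\colon\Z\setminus\{0\}\to\C$. For times $\bt^0,\ldots,\bt^{k+1}$ and $\bc=(c_0,\ldots,c_{k+1})\in\Z^{k+2}$, set
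\begin{equation}\label{e:times}
\bar p_d=-d\,t^0_d,\qquad w_a(d)=\nu_a(d)-c_a-\sum_{j\ge1}j\,t^a_j\binom dj,\qquad p_d=d\,t_d^{k+1}.
\end{equation}
We call the variables $t^a_j$, $1\le a\le k$, the \emph{boundary descendants}. A polynomial without constant term can take arbitrary values on a finite subset of $\Z\setminus\{0\}$. Hence the descendants retain all information about the signed degrees. Define
$$
n_a:=-(c_0+\dots+c_{a-1}),\qquad G_a(j):=q_ae^{\beta_aj}\prod_{x\in\Gamma_a}(1+\gamma_xj),\qquad 1\le a\le k+1.
$$
Define $\rho_a(n)$ by $\rho_a(0)=\rho_a(1)=1$ and $\rho_a(n+1)\rho_a(n-1)=G_a(n)\rho_a(n)^2$. For $\sum_ac_a=0$, put
$$
T_\bc:=\prod_{a=1}^{k+1}\rho_a(n_a)\prod_{a=1}^ke^{n_a\xi(\bt^a,-1)}\cdot\tau^o\Big|_{q_a\mapsto G_a(n_a),\ \gamma_x\mapsto\frac{\gamma_x}{1+n_a\gamma_x}\ (x\in\Gamma_a)}.
$$
The coefficients lie in the algebra of power series in all $q_a,\beta_a,\gamma_x$, with the $q_a$ inverted.

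\begin{theorem}\label{t:main}
The collection $\tau_\bc:=(-1)^{\sum_{a=0}^kc_a(c_a-1)/2}\,T_\bc$ is a tau-function of the $(k+2)$-component KP hierarchy.
\end{theorem}

\begin{proof}
The proof has four steps.
\begin{enumerate}
\item Lemma~\ref{l:operator} writes $T_\bc$ as a product of operators, one for each region and each circle.
\item Lemma~\ref{l:region} moves a Casimir operator across a region.
\item Lemma~\ref{l:circle} moves it across a circle, at the cost of one residue term.
\item Moving it from $\infty$ to $0$ gives the bilinear identity.
\end{enumerate}

For a function $w$ on $\Z\setminus\{0\}$, put
$$
V(w):=\exp\bigg(\sum_{d\ge1}\frac{w(d)}dp_d\bigg)\exp\bigg(-\sum_{d\ge1}w(-d)\frac{\pa}{\pa p_d}\bigg).
$$
Let $\langle\bt|$ be the evaluation at $p_d=dt_d$, and let $|\bt\rangle:=\exp(-\sum_d t_dp_d)$.

\begin{lemma}\label{l:operator}
We have $\tau^o=\langle\bt^{k+1}|D_{G_{k+1}}V(w_k)D_{G_k}\cdots V(w_1)D_{G_1}|\bt^0\rangle$.
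\end{lemma}

\begin{proof}
Restrict the coverings to the disk $|z|\le R$, encode them as in Section~\ref{s:closed}, and let $R$ grow. For small $R$, a covering is a disjoint union of maps $z\mapsto z^d$, each with $d$ automorphisms. This gives $\exp(\sum_d\bar p_dp_d/d)=|\bt^0\rangle$. Passing through $U_a$ applies $D_{G_a}$.

There is no ramification over $S_a$. When $R$ crosses $S_a$, each circle of degree $d$ upstairs either continues or becomes a boundary component of signed degree $-d$. By the orbit-stabilizer formula, the sum over these choices is the substitution $p_d\mapsto p_d-w_a(-d)$. Independently, any collection of boundary components of positive signed degrees can be added. This multiplies the result by $\exp(\sum_dw_a(d)p_d/d)$. Finally, the circles that remain for large $R$ are capped by disks in a unique way.
\end{proof}

Put $D_a(n):=\rho_a(n)D_{G_a(n+\cdot)}$ and
$$
B_a(n_+,n;\mathbf u):=e^{n\xi(\mathbf u,-1)}V(w),\qquad w(d):=\nu_a(d)+n_+-n-\sum_{j\ge1}ju_j\binom dj.
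$$
The substitution in the definition of $T_\bc$ replaces $G_a(j)$ by $G_a(n_a+j)$. Hence
\begin{equation}\label{e:product}
T_\bc=\langle\bt^{k+1}|D_{k+1}(n_{k+1})B_k(n_{k+1},n_k;\bt^k)\cdots B_1(n_2,n_1;\bt^1)D_1(n_1)|\bt^0\rangle.
\end{equation}
Let $z^\bullet$ denote the function $d\mapsto z^d$, and define
$$
\psi(z):=V(z^\bullet),\qquad\psi^*(z):=V(-z^\bullet),\qquad\Omega_l:=\res_z\,z^l\,\psi(z)\otimes\psi^*(z).
$$
The operator $\Omega_l$ on $\Lambda\otimes\Lambda$ is homogeneous. Thus all matrix elements in the next two lemmas are finite sums. We drop the index $a$ in both lemmas.

\begin{lemma}\label{l:region}
We have $\Omega_{n-n'}\big(D(n)\otimes D(n')\big)=\big(D(n+1)\otimes D(n'-1)\big)\Omega_{n-n'}$.
\end{lemma}

\begin{proof}
Identify $\Lambda$ with the level $n$ part of the semi-infinite wedge space by $s_\lambda\mapsto\bigwedge_{i\ge1}v_{\lambda_i-i+n}$. Let $\theta_i$ be wedging with $v_i$, and let $\theta_i^\dagger$ be its adjoint. By the boson-fermion correspondence \cite{MJD00}, on level $n$ we have $\sum\theta_iz^i=z^n\psi(z)$ and $\sum\theta_i^\dagger z^{-i}=z^{1-n}\psi^*(z)$. So $\Omega_{n-n'}=\sum_i\theta_i\otimes\theta_i^\dagger$ on the levels $(n,n')$.

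Put $g(i):=\rho(i+1)/\rho(i)$, so that $g(i)/g(i-1)=G(i)$. Then $D(n)$ multiplies a wedge monomial by the product of $g(i)$ over the occupied $i\ge0$, divided by the product of $g(i)$ over the vacant $i<0$. Conjugation by $D$ therefore multiplies $\theta_i$ by $g(i)$ and $\theta_i^\dagger$ by $g(i)^{-1}$.
\end{proof}

\begin{lemma}\label{l:circle}
Let $N:=n_+-n$ and $N':=n'_+-n'$. Then
\begin{align*}
&\Omega_{n_+-n'_+}\big(B(n_+,n;\mathbf u)\otimes B(n'_+,n';\mathbf u')\big)\\
&\quad=(-1)^{N-N'}\big(B(n_++1,n+1;\mathbf u)\otimes B(n'_+-1,n'-1;\mathbf u')\big)\Omega_{n-n'}\\
&\qquad+\res_\zeta\,\zeta^{N'-N-2}e^{\xi(\mathbf u-\mathbf u',\zeta)}B(n_++1,n;\mathbf u-[\zeta^{-1}])\otimes B(n'_+-1,n';\mathbf u'+[\zeta^{-1}]).
\end{align*}
\end{lemma}

\begin{proof}
Let $w,w'$ be the weights of the two operators on the left-hand side. Put $\zeta:=1/(z-1)$ and
$$
K(z):=e^{n\xi(\mathbf u,-1)+n'\xi(\mathbf u',-1)}z^{n-n'}(z-1)^{N-N'}e^{\xi(\mathbf u-\mathbf u',\zeta)}\,V(w+z^\bullet)\otimes V(w'-z^\bullet).
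$$
The matrix elements of the last tensor product are Laurent polynomials in $z$. So in each matrix element of $K$, the coefficient of each monomial in $\mathbf u,\mathbf u'$ is a rational function with poles only at $0,1,\infty$. We claim that the lemma is the residue theorem for $K\,dz$.

We use the normal ordering rule $V(w_1)V(w_2)=\exp(-\sum_{d\ge1}w_1(-d)w_2(d)/d)V(w_1+w_2)$, the identity $\frac jd\binom dj=\binom{d-1}{j-1}$, and the expansions
$$
\sum_{d\ge1}\binom{d-1}{j-1}z^{-d}=\zeta^j\quad\text{at }z=\infty,\qquad\sum_{d\ge1}\binom{-d-1}{j-1}z^d=(-1)^j-\zeta^j\quad\text{at }z=0.
$$
Only the difference $w-w'$ enters the scalar factors, so $\nu$ cancels. We obtain
\begin{align*}
\psi(z)V(w)\otimes\psi^*(z)V(w')&=(1-z^{-1})^{N-N'}e^{\xi(\mathbf u-\mathbf u',\zeta)}\,V(w+z^\bullet)\otimes V(w'-z^\bullet),\\
V(w)\psi(z)\otimes V(w')\psi^*(z)&=(1-z)^{N-N'}e^{\xi(\mathbf u-\mathbf u',\zeta)-\xi(\mathbf u-\mathbf u',-1)}\,V(w+z^\bullet)\otimes V(w'-z^\bullet),
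\end{align*}
expanded at $\infty$ and at $0$, respectively. Hence the left-hand side of the lemma is $-\operatorname{Res}_{z=\infty}K\,dz$, and the first term on the right is $\operatorname{Res}_{z=0}K\,dz$.

Near $z=1$ we have $z^d=1+\sum_{j\ge1}\binom dj\zeta^{-j}$. So adding $z^\bullet$ to $w$ amounts to $N\mapsto N+1$ and $\mathbf u\mapsto\mathbf u-[\zeta^{-1}]$, and subtracting $z^\bullet$ from $w'$ amounts to the opposite shifts. Moreover, $e^{-\xi([\zeta^{-1}],-1)}=1+\zeta^{-1}=z$, which accounts for the factor $z^{n-n'}$. Thus the last term of the lemma is $\res_\zeta\zeta^{-2}K=\operatorname{Res}_{z=1}K\,dz$.
\end{proof}

Now let $\sum c_a=1$ and $\sum c'_a=-1$, and define $n_a,n'_a$ from $\bc,\bc'$ as before. Let $R_b:=R_b[T]$ be as in \eqref{e:R}. Take the tensor product of two expressions \eqref{e:product}, in the times $\bt$ and $\bt'$, and insert $\Omega_{n_a-n'_a}$ next to $D_a\otimes D_a$. Use the indices $(n_b,n'_b)$ to the right of the insertion and $(n_b+1,n'_b-1)$ to its left. Call the result $I_a$. By Lemma~\ref{l:region}, it does not matter on which side of $D_a\otimes D_a$ we insert.

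We have
$$
\langle\bt|\psi(z)=e^{\xi(\bt,z)}\langle\bt-[z^{-1}]|,\qquad\psi(z)|\bt\rangle=e^{\xi(\bt,1/z)}|\bt-[z]\rangle,
$$
and the same formulas with opposite signs for $\psi^*$. They give $I_{k+1}=R_{k+1}$ and, after $z\mapsto1/z$, $I_1=R_0$. Since $n_{a+1}-n_a=-c_a$, Lemma~\ref{l:circle} gives $I_{a+1}=(-1)^{c_a+c'_a}I_a+R_a$. Therefore
\begin{equation}\label{e:telescope}
R_{k+1}=\sum_{b=0}^k(-1)^{\sum_{b<a\le k}(c_a+c'_a)}R_b.
\end{equation}
Up to a common sign, passing from $T$ to $\tau$ preserves $R_{k+1}$ and multiplies $R_b$ by $-(-1)^{c_b+c'_b}$ for $b\le k$. This turns \eqref{e:telescope} into \eqref{e:multi}.
\end{proof}

For fixed boundary weights, the 2D Toda equations in $\bt^0,\bt^{k+1}$ follow from Lemma~\ref{l:operator} by standard arguments. The main content of the theorem is the flows and shifts attached to the circles. Let us spell out some consequences for one circle. Put $\tau_N^{(i,j)}:=\tau^o_N|_{q_1\mapsto e^{i\beta_1}q_1,\,q_2\mapsto e^{j\beta_2}q_2}$.

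\begin{corollary}\label{c:one}
\begin{enumerate}
\item For any function $\nu$, the series $\tau^o_{\nu+N}|_{q_2\mapsto e^{N\beta_2}q_2}$, $N\in\Z$, form an mKP tau-sequence. The case $\nu=0$ is \cite[Theorem~3.2]{BTT25}.
\item For every $N\in\C$, we have
\begin{gather*}
\frac{\pa^2\log\tau^o_N}{\pa p_1\pa q_1}=q_2\frac{\tau_N^{(1,1)}\tau_N^{(-1,-1)}}{(\tau^o_N)^2},\qquad
\frac{\pa^2\log\tau^o_{w}}{\pa p_1\pa u}\bigg|_{u=0}=q_2\frac{\tau_{N+1}^{(0,1)}\tau_{N-1}^{(0,-1)}}{(\tau^o_N)^2},\\
\frac{\pa}{\pa p_1}\log\frac{\tau_N^o}{\tau_{N-1}^{(1,0)}}=q_2\frac{\tau_{N-1}^{(0,-1)}\tau_N^{(1,1)}}{\tau_N^o\,\tau_{N-1}^{(1,0)}}.
\end{gather*}
Here $w(d)=N+ud$, so that $\pa_u$ inserts the total degree of the boundary.
\end{enumerate}
\end{corollary}

\begin{proof}
For $k=1$, equation \eqref{e:telescope} reads $R_2=R_1+(-1)^{c_1+c'_1}R_0$. We may specialize to $\bt^0=(-1,0,\ldots)$, because the coefficient of each power of $q_1$ is polynomial in $\bt^0$.

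{\it 1}. Take $\bc=(0,-N,N+1)$ and $\bc'=(0,-N',N'-1)$ with $N\ge N'$, and set $\bt'^0=\bt^0$, $\bt'^1=\bt^1=0$. Then $R_0=R_1=0$, and $R_2=0$ is \eqref{e:mkp}.

{\it 2}. Take $\nu=N$, and note that $\rho_a(-1)=q_a$. For the first two equations, take $\bc=-\bc'=\be_2$ and differentiate in $t^0_1$ or in $t^1_1$ at $\bt=\bt'$. At our specialization, $\pa_{t^0_1}=-q_1\pa_{q_1}$ and $\pa_{t_1^1}=-\pa_u$. For the third equation, take $\bc=\be_1$, $\bc'=-\be_0$ and differentiate in $t^2_1$.
\end{proof}

\subsection{Necessity of the assumptions}

Definition~\ref{d:open} makes sense in a wider setting. Let $\Sigma$ be a connected closed Riemann surface with a point $\infty$ and disjoint cooriented circles $S_1,\ldots,S_k$ avoiding $\infty$. Allow only simple branch points besides $\infty$, and use variables $q_U,\beta_U$ for each component $U$ of $\Sigma\setminus\bigcup S_a$. For constant weights $w_a=N_a$, denote the partition function by $\tau^\Sigma_{N_1,\ldots,N_k}$.

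\begin{theorem}\label{t:converse}
\begin{enumerate}
\item Let $w,w'\colon\Z\setminus\{0\}\to\C$. The series $\tau^o_{w'}|_{q_2\mapsto e^{\beta_2}q_2}$ is a forward B\"acklund--Darboux transform of $\tau^o_w$ if and only if $w'(d)-w(d)=x^d$ for some $x\in\C^*$ and all $d$.
\item The series $\tau^\Sigma_{N_1,\ldots,N_k}$ is a KP tau-function for all $N_a\in\Z$ if and only if $\Sigma$ is a sphere and, of any two circles, one separates the other from $\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\it 1}. Since $\sum_\delta d_\delta=d_2-d_1$, multiplying a weight by $x^d$ is the same as the rescaling $(q_1,q_2)\mapsto(q_1/x,xq_2)$. So the ``if'' part follows from Corollary~\ref{c:one}.

Conversely, set $\beta_2=0$ and $q_2=1$, and write $H:=H^c(\bp,\beta_1,q_1)=\sum_d q_1^dH_d$. Here $H_d$ is a polynomial in $\bp$, homogeneous of degree $d$. By Lemma~\ref{l:operator},
$$
\log\tau^o_w=\sum_{d\ge1}w(d)t_d+H|_{p_d\mapsto p_d-w(-d)}.
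$$
Apply (A2) to $\Phi=\tau^o_{w'}/\tau^o_w$. At $q_1=0$, it gives $w'(d)-w(d)=x^d$ for $d\ge1$, with some $x\in\C$. Put $b_d:=w'(-d)-w(-d)$ and $\phi:=H(\bp-\mathbf b)-H(\bp)$. After a translation of $\bp$, the equation for $\pa_2\Phi$ becomes
\begin{equation}\label{e:riccati}
\pa_2\phi=\pa_1^2\phi+(\pa_1\phi)^2+2x\,\pa_1\phi+2\pa_1^2H.
\end{equation}
We have $H_1=p_1$ and $2H_2=(\cosh\beta_1-1)p_1^2+\sinh\beta_1\,p_2$. So the coefficient of $q_1^2$ in \eqref{e:riccati} gives $xb_1=1$. In particular, $x\ne0$.

By the ``if'' part, $b^*_d:=x^{-d}$ gives a solution $\phi^*$ of \eqref{e:riccati}. Suppose that $n\ge2$ is the least index with $b_n\ne b_n^*$. The coefficient of $q_1^d$ in $\phi-\phi^*$ is constant for $d\le n$. For $d=n+1$, it equals $(b_n^*-b_n)hp_1$ plus a constant, where $h$ is the coefficient of $p_1p_n$ in $H_{n+1}$. We have $h\ne0$, because connected coverings with profile $(n,1)$ exist. The difference of the two equations \eqref{e:riccati} in order $q_1^{n+1}$ is then $2x(b_n^*-b_n)h=0$, a contradiction.

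{\it 2}. A configuration as in the statement is homeomorphic to a concentric one. In this case, apply \eqref{e:telescope} with $\nu_a=\pm N_a$, $\bc=-\bc'=\be_{k+1}$, and $\bt^a=\bt'^a$ for $a\le k$.

For the converse, set all $\beta_U=0$. Setting $N_a=0$ erases $S_a$ and merges the adjacent regions. Put $\delta_\lambda:=\dim\lambda/|\lambda|!$. If $\Sigma$ has genus $g\ge1$, erase all circles. The Frobenius formula gives $\sum q^{|\lambda|}\delta_\lambda^{1-2g}s_\lambda$. This violates (A4), because $12^{2g-1}-3^{2g-1}+4^{2g-1}\ne0$.

Otherwise, $\Sigma$ is a sphere and two circles bound disjoint disks not containing $\infty$. Erase the other circles, and give these two the weights $N',N''\ne0$, cooriented outwards. The first disk contributes $V(N')e^{q'p_1}=e^{-N'q'}\sum\delta_\lambda a'_\lambda s_\lambda$. Here $a'_\lambda$ is the value of $s_\lambda/\delta_\lambda$ at $p_1=q'+N'$, $p_2=p_3=\dots=N'$. The second disk is similar. By the Frobenius formula, the partition function is proportional to $\sum q^{|\lambda|}\delta_\lambda a'_\lambda a''_\lambda s_\lambda$.

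Put $\mathsf A'=a'_{22}$, $\mathsf B'=a'_1a'_{21}$, $\mathsf C'=a'_2a'_{11}$. Then $\mathsf A'=4\mathsf B'-3\mathsf C'$ and $\mathsf B'-\mathsf C'=p_2^2-p_1p_3=-N'q'$. The left-hand side of the relation (A4), divided by $q^4$, is
$$
\tfrac1{12}\mathsf A'\mathsf A''-\tfrac13\mathsf B'\mathsf B''+\tfrac14\mathsf C'\mathsf C''=(\mathsf B'-\mathsf C')(\mathsf B''-\mathsf C'')=N'N''q'q''\ne0.\qedhere
$$
\end{proof}

\section{Open Hurwitz numbers and the Kontsevich--Penner model}\label{s:penner}

Let $\langle F(h)\rangle_\sigma:=e^{\sigma\pa_h^2/2}F|_{h=0}$ be the formal Gaussian average. By \cite[Sections~1 and~3]{Ale15b}, the Kontsevich--Penner tau-function is the series in $P_1,P_2,\ldots$ determined by
\begin{equation}\label{e:pen}
\tau^\Pen_N\Big|_{P_d=\sum_{i=1}^n\zeta_i^d}=\frac{\det\Big(\zeta_i^{-j}\big\langle(1-\zeta_ih)^{j-N}e^{h^3/6}\big\rangle_{\zeta_i}\Big)}{\det(\zeta_i^{-j})}.
\end{equation}
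In such determinants, $1\le i\le n$ and $0\le j\le n-1$. With $\deg P_d=d$, we have $\log\tau_N^\Pen=\sum_{r\ge1}F^\Pen_{N,r}$, where $F^\Pen_{N,r}$ is homogeneous of degree $3r$ and polynomial in $N$.

Following \cite{Kaz09}, put $X=ze^{-z}$ and $\zeta=z/(1-z)$. Expand $X^d=\sum_{j\ge d}a_{d,j}\zeta^j$, and change variables by $p_d=\sum_ja_{d,j}P_j$. Then $p_d=\sum_iX_i^d$ corresponds to $P_d=\sum_i\zeta_i^d$.

Fix a real number $0\le\alpha<1$, and substitute
$$
\beta_1=\alpha\hbar,\qquad\beta_2=(1-\alpha)\hbar,\qquad q_1=y/\hbar,\qquad q_2=1/y.
$$
By the Riemann--Hurwitz formula, a covering with profile $\lambda$ over $\infty$ enters $\tau^o_N$ with the factor $\hbar^{m_1+m_2-d_1}=\hbar^{l(\lambda)-\chi(C)}$. So we can write
$$
\log\ttau_N-\log\ttau_N|_{\bp=0}=\sum_{r\ge-1}\hbar^rF_{N,r},\qquad F_{N,r}\in\C((y))[[\bp]].
$$

\begin{theorem}\label{t:penner}
For all $N\in\C$, the coefficients of $F_{N,r}$ converge at $y=e^{-\alpha}$. For this value of $y$, the following holds.
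\begin{enumerate}
\item For $r\ge1$, the series $F_{N,r}$ is a polynomial in $P_1,P_2,\ldots$ of degree at most $3r$. Its part of degree $3r$ is $F^\Pen_{N,r}$.
\item The series $Z_N:=\exp(\sum_{r\ge1}\hbar^rF_{N,r})$, with $N$ running through any coset of $\Z$ in $\C$, form an mKP tau-sequence in the times $P_d/d$.
\end{enumerate}
\end{theorem}

In other words, $Z_N|_{\hbar=\varepsilon^3,\,P_d\mapsto\varepsilon^{-d}P_d}$ is a family of mKP tau-sequences over $\C[[\varepsilon]]$, equal to $\tau_N^\Pen$ at $\varepsilon=0$. In particular, open Hurwitz numbers determine the open intersection numbers, including the boundary descendants. For $N=0$, the theorem is contained in \cite{Kaz09}.

\begin{proof}
A connected surface with $b$ boundary components has $\chi\le2-b$. The rescaling of $q_2$ raises the powers of $N$ and $\hbar$ simultaneously. So $F_{N,r}$ is a polynomial in $N$ of degree at most $r+1$. By interpolation, and by (A1) for Part 2, it suffices to treat $N=-M$ with $M\in\Z_{\ge0}$. We proceed in three steps.
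\begin{enumerate}
\item Lemma~\ref{l:det} expresses $\ttau_{-M}(X)$ as a determinant of size $n+M$.
\item Lemmas~\ref{l:gauss} and~\ref{l:basis} reduce it to a determinant of size $n$ made of Gaussian averages.
\item A count of degrees compares the result with \eqref{e:pen}.
\end{enumerate}

We work over the field $\C((\hbar))((y))$. For a polynomial $\phi$ in $X^{-1}$ and $\kappa\in\C$, put
$$
f_\phi^\kappa(X):=e^{\frac{\kappa\hbar}2(X\pa_X)^2}\big(X^{-1/2}\phi(X)e^{X/\hbar}\big).
$$

\begin{lemma}\label{l:det}
Let $\phi_j$ be any polynomials in $X^{-1}$ with $\deg\phi_j=j$. Then
$$
\Delta_n(X)\,\ttau_{-M}(X)\doteq\prod_{i=1}^nX_i^M\cdot\det\begin{pmatrix}f^1_{\phi_j}(X_i)\\ (\pa_X^lf^\alpha_{\phi_j})(y)\end{pmatrix},
$$
where $1\le i\le n$ and $0\le l<M$ label the rows, and $0\le j<n+M$ labels the columns.
\end{lemma}

\begin{proof}
Let $\tau:=e^{\beta_1\cA}e^{p_1/\hbar}$. By Lemma~\ref{l:operator}, we have $\tau^o_{-M}=e^{\beta_2\cA}F$, where
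$$
F(X)=\tau(X_1,\ldots,X_n,\underbrace{y,\ldots,y}_M)\prod_i(1-X_i/y)^M.
$$
By \eqref{e:miwa}, the product $\Delta_{n+M}\tau$ in the variables $X_1,\ldots,X_n,Y_1,\ldots,Y_M$ is a constant multiple of the determinant formed by the functions $f^\alpha_{\phi_j}$. Also,
$$
\Delta_{n+M}(X,Y)=\pm\Delta_n(X)\Delta_M(Y)\prod_iX_i^{-M}\prod_{i,l}(1-X_i/Y_l).
$$
Divide by $\Delta_M(Y)$ and let $Y_l\to y$. We get the formula of the lemma for $F$, with $f^\alpha$ in place of $f^1$. Now apply \eqref{e:miwa} again, using
$$
e^{\frac{\beta_2}2(X\pa_X)^2}\big(X^Mf_\phi^\alpha(X)\big)\doteq X^Mf^1_\phi(e^{M\beta_2}X).
$$
The rescaling of $q_2$ in $\ttau_{-M}$ is the substitution $X_i\mapsto e^{-M\beta_2}X_i$, which removes the factor $e^{M\beta_2}$.
\end{proof}

\begin{lemma}\label{l:gauss}
Let $Q(h):=e^h-1-h-h^2/2$. Then
$$
f^\kappa_\phi(ze^{-\kappa z})=\frac{e^{(z-\kappa z^2/2)/\hbar}}{\sqrt{z(1-\kappa z)}}\,(\cG_\kappa\phi)(z),\qquad(\cG_\kappa\phi)(z):=\Big\langle e^{-h/2}\phi(ze^h)e^{zQ(h)/\hbar}\Big\rangle_{\frac{\kappa\hbar}{1-\kappa z}}.
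$$
Moreover, $\cG_\kappa=1+\sum_{r\ge1}\hbar^r\cG_{\kappa,r}$, where $\cG_{\kappa,r}$ is a differential operator in $z\pa_z$ of order at most $2r$, with coefficients in $\C[z,(1-\kappa z)^{-1}]$.
\end{lemma}

\begin{proof}
We have $e^{\sigma(X\pa_X)^2/2}f(X)=\langle f(Xe^h)\rangle_\sigma$. Take $\sigma=\kappa\hbar$ and $X=ze^{-\kappa z}$. Shifting the integration variable by $\kappa z$ gives
$$
z^{-1/2}e^{(z-\kappa z^2/2)/\hbar}\big\langle e^{-h/2}\phi(ze^h)e^{z(e^h-1-h)/\hbar}\big\rangle_{\kappa\hbar}.
$$
Absorbing $e^{zh^2/2\hbar}$ into the Gaussian weight gives the formula. Both operations are valid order by order in the formal variable $z$. A term with $i$ derivatives of $\phi$ and $m$ factors $Q(h)/\hbar$ is divisible by $h^{i+3m}$. Its average therefore has order at least $(i+m)/2$ in $\hbar$, which proves the second claim.
\end{proof}

Define $z_0\in y\C[[y]]$ by $y=z_0e^{-\alpha z_0}$, and put
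$$
\cR:=\C[z_0,(1-\alpha z_0)^{-1}],\qquad\phi_j(z):=\Big(\frac{z_0}z-1\Big)^j,\qquad\ell_l(\phi):=\Coef_{v^l}\,(\cG_\alpha\phi)\Big(\frac{z_0}{1+v}\Big).
$$
By Lemma~\ref{l:gauss} and the Leibniz rule, triangular row operations replace the last $M$ rows in Lemma~\ref{l:det} by the values of $\ell_0,\ldots,\ell_{M-1}$.

\begin{lemma}\label{l:basis}
There exist $u_{l,j}\in\cR[[\hbar]]$, of order at least $(j-l)/2$ in $\hbar$, such that $\phi_j^\circ:=\phi_j-\sum_{l<j}u_{l,j}\phi_l$ is annihilated by $\ell_0,\ldots,\ell_{j-1}$.
\end{lemma}

\begin{proof}
In the coordinate $v$, we have $\phi_j=v^j$ and $z\pa_z=-(1+v)\pa_v$. By Lemma~\ref{l:gauss}, the element $L_{l,j}:=\ell_l(\phi_j)$ lies in $\cR[[\hbar]]$, equals $\delta_{l,j}$ modulo $\hbar$, and has order at least $(j-l)/2$. The principal minors of $L$ are units, so the system $\sum_{i<j}L_{l,i}u_{i,j}=L_{l,j}$, $l<j$, has a unique solution in $\cR[[\hbar]]$. The matrix $(\hbar^{(l-j)/2}L_{l,j})$ has entries in $\cR[[\hbar^{1/2}]]$ and the same principal minors. Cramer's rule for this matrix gives the estimate.
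\end{proof}

From now on $X=ze^{-z}$ and $\zeta=z/(1-z)$. Put $\Psi_j:=\cG_1\phi_j^\circ$. We have
\begin{equation}\label{e:basis}
\zeta^j\cG_1\phi_j=\Big\langle e^{-h/2}\big(z_0e^{-h}+\zeta(z_0e^{-h}-1)\big)^j\exp\Big(\frac{\zeta}{1+\zeta}\frac{Q(h)}\hbar\Big)\Big\rangle_{\hbar(1+\zeta)}.
\end{equation}
Each factor $Q(h)$ comes with more than one factor of the variance, so the denominators $1+\zeta$ cancel. Hence $\zeta^j\Psi_j\in\cR[\zeta][[\hbar]]$. Its value at $\zeta=0$ is $z_0^je^{\hbar(j+1/2)^2/2}$.

In the basis $\phi_j^\circ$, the determinant in Lemma~\ref{l:det} is block triangular. We obtain
\begin{equation}\label{e:factor}
\frac{\ttau_{-M}(X)}{\ttau_{-M}|_{\bp=0}}=\Pi\cdot\frac W{W|_{\zeta=0}},\qquad W:=\frac{\det\big(\zeta_i^M\Psi_{M+j}(\zeta_i)\big)}{\det(\zeta_i^{-j})},
\end{equation}
where
$$
\Pi:=\prod_ie^{(z_i-z_i^2/2)/\hbar}\Big(\frac{X_i}{\zeta_i}\Big)^M\sqrt{\frac{X_i}{z_i(1-z_i)}}\ \prod_{i<j}\frac{\zeta_i^{-1}-\zeta_j^{-1}}{X_i^{-1}-X_j^{-1}}.
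$$
The normalization is correct because both sides of the first equation in \eqref{e:factor} equal $1$ at $X=0$.

Since $n$ is arbitrary, \eqref{e:factor} shows that all coefficients of $F_{-M,r}$ lie in $\cR[z_0^{-1}]$. By Lagrange inversion, $z_0(y)=\sum_{d\ge1}\frac{(\alpha d)^{d-1}}{d!}y^d$. In the disk $|\alpha y|<1/e$, this series converges, satisfies $|\alpha z_0|<1$, and vanishes only at $y=0$. The disk contains $y=e^{-\alpha}$, where $z_0=1$. This proves convergence, and we now set $z_0=1$.

Then $W=1+O(\hbar)$, while $\log\Pi$ involves only $\hbar^{-1}$ and $\hbar^0$. So $W/W|_{\zeta=0}$ is the value of $Z_{-M}$ at $P_d=\sum\zeta_i^d$. The series $\Psi_j$ do not depend on $M$ or $n$, and Part 2 follows from (A3).

For Part 1, assign the degrees $\deg\zeta=1$, $\deg h=-1$, $\deg\hbar=-3$, and expand $\zeta/(1+\zeta)=1-\zeta^{-1}+\cdots$. The expression averaged in \eqref{e:basis} has degree at most $0$. Averaging replaces $h^2$ by $\hbar(1+\zeta)$, of degree at most $-2$. Hence $\zeta^j\cG_1\phi_j$ has degree at most $0$, and its part of degree $0$ is
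$$
\big\langle(1-\zeta h)^je^{h^3/6\hbar}\big\rangle_{\hbar\zeta}.
$$
By Lemma~\ref{l:basis}, each correction $u_{l,j}\zeta^j\cG_1\phi_l$ has degree at most $(j-l)-\frac32(j-l)<0$. So $\zeta^j\Psi_j$ has the same top part. It follows that $W/W|_{\zeta=0}$ has degree at most $0$, and that its part of degree $0$ at $\hbar=1$ is \eqref{e:pen} with $N=-M$. Taking logarithms for all $n$ proves Part 1.
\end{proof}

\begin{example}
Put $A:=\alpha/(1-\alpha)$. The first order of \eqref{e:factor} in $\hbar$ gives
$$
F_{N,1}=\frac{P_1^3}6+NP_1P_2+\frac{1+12N^2}{24}P_3+\frac{3-A}2(NP_1^2+N^2P_2)+\frac{P_2}{12}+\frac{3-2A+A^2}2N^2P_1.
$$
The first three terms form $F^\Pen_{N,1}$. The pole at $\alpha=1$ shows that this value must be excluded.
\end{example}

\appendix

\section{KP-type hierarchies}\label{s:kp}

For $\bt=(t_1,t_2,\ldots)$, we write $\pa_d=\pa/\pa t_d$, $\xi(\bt,z)=\sum_d t_dz^d$, and $[z]=(z,z^2/2,z^3/3,\ldots)$. The symbol $\res_z$ denotes the coefficient of $z^{-1}$.

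\subsection{Multicomponent KP hierarchy}

Consider a collection of series $\tau_\bc(\bt^0,\ldots,\bt^{k+1})$, indexed by $\bc\in\Z^{k+2}$ with $\sum c_a=0$. Let $\be_0,\ldots,\be_{k+1}$ be the standard basis, and let $[z^{-1}]_b$ denote a shift of $\bt^b$ alone. For $\sum c_a=1$ and $\sum c'_a=-1$, put
\begin{equation}\label{e:R}
R_b[\tau]:=\res_z\,z^{c_b-c'_b-2}e^{\xi(\bt^b-\bt'^b,z)}\,\tau_{\bc-\be_b}(\bt-[z^{-1}]_b)\,\tau_{\bc'+\be_b}(\bt'+[z^{-1}]_b).
\end{equation}
The collection is a \emph{tau-function of the $(k+2)$-component KP hierarchy} \cite[Section~5]{KvdL19} if, for all such $\bc,\bc'$,
\begin{equation}\label{e:multi}
\sum_{b=0}^{k+1}(-1)^{\sum_{a<b}(c_a+c'_a)}R_b[\tau]=0.
\end{equation}

\subsection{KP and mKP hierarchies}

The following facts can be found in \cite{MJD00,KvdL18} and in the appendices of \cite{BTT25}. All tau-functions here have invertible constant terms.

\begin{itemize}
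\item[(A1)] A sequence $(\tau_N)$ is an mKP tau-sequence, meaning that each $\tau_{N+1}$ is a forward B\"acklund--Darboux transform of the KP tau-function $\tau_N$, if and only if
\begin{equation}\label{e:mkp}
\res_z\,z^{N-N'}e^{\xi(\bt-\bt',z)}\tau_N(\bt-[z^{-1}])\,\tau_{N'}(\bt'+[z^{-1}])=0\quad\text{for all }N\ge N'.
\end{equation}

\item[(A2)] Let $\widehat\tau$ be a forward B\"acklund--Darboux transform of $\tau$, and let $L$ be the Lax operator of $\tau$. Then $\Phi=\widehat\tau/\tau$ satisfies $\pa_d\Phi=(L^d)_+\Phi$. In particular, $\pa_2\Phi=\pa_1^2\Phi+2(\pa_1^2\log\tau)\Phi$. If $\log\tau$ is linear, then $\pa_d\Phi=\pa_1^d\Phi$ for all $d$.

\item[(A3)] Let $\zeta^j\Psi_j(\zeta)$, $j\ge0$, be power series with invertible constant terms. Then there are series $\tau_{-M}$, $M\ge0$, whose values at $t_d=\frac1d\sum_{i=1}^n\zeta_i^d$ are the ratios $\det(\zeta_i^M\Psi_{M+j}(\zeta_i))/\det(\zeta_i^{-j})$, normalized to be $1$ at $\zeta=0$. They satisfy \eqref{e:mkp} for $0\ge N\ge N'$.

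\item[(A4)] A KP tau-function $\sum\pi_\lambda s_\lambda$ satisfies the Pl\"ucker relation $\pi_\emptyset\pi_{22}-\pi_1\pi_{21}+\pi_2\pi_{11}=0$.
\end{itemize}

\end{document}
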